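\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb,mathrsfs}
\usepackage{tikz-cd}
\usepackage{enumitem}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Example}[Definition]{Example}
\theoremstyle{plain}
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Proposition}[Definition]{Proposition}
\newtheorem{Lemma}[Definition]{Lemma}
\newtheorem{Corollary}[Definition]{Corollary}
\newcommand{\thistheoremname}{}
\newtheorem*{generic*}{\thistheoremname}
\theoremstyle{remark}
\newtheorem{Remark}[Definition]{Remark}

\newcommand{\Hom}{\mathbf{Hom}}
\newcommand{\End}{\mathbf{End}}
\newcommand{\Mod}{\mathbf{Mod}}
\newcommand{\Bimod}{\mathbf{Bimod}}
\newcommand{\Alg}{\mathbf{Alg}}
\newcommand{\Aut}{\mathbf{Aut}}
\newcommand{\Pic}{\mathbf{Pic}}
\newcommand{\BrPic}{\mathbf{BrPic}}
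\newcommand{\Fun}{\mathbf{Fun}}
\newcommand{\Vect}{\mathbf{Vect}}
\newcommand{\TVect}{\mathbf{2Vect}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\ZZ}{\mathscr{Z}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\fX}{\mathfrak{X}}

\title{On Étale Algebras and Monoidal 2-Functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Xu's classification of connected and Lagrangian étale algebras in $\ZZ_1(\TVect^\pi_G)$. We replace an étale algebra by a monoidal 2-functor out of $\TVect^\pi_G$ and read the classifying data off this 2-functor. The proof uses no equivariantization, obstruction theory or crossed Drinfeld centers, and it treats all cocycles $\pi$ at once.
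\end{abstract}

{\hypersetup{linkcolor=black}\tableofcontents}

\section{Introduction}

An algebra in a braided fusion category is étale if it is commutative and separable \cite{DMNO}. Connected étale algebras describe anyon condensation in a (2+1)D topological order, and the Lagrangian ones describe its gapped boundaries \cite{Kon14}. For 3D Dijkgraaf-Witten theory, with finite gauge group $G$ and 3-cocycle $\omega$, they were determined by Davydov and Simmons \cite{DS17}. Lin and Zheng give that result the following form.

\begin{Theorem}[{\cite[Theorem 1.2]{LZ26}}] \label{thm:LZ}
Connected étale algebras in $\mathcal{Z}_1(\Vect^\omega_G)$ are classified, up to equivalence and conjugation, by subgroups $N \trianglelefteq H \leq G$, a 3-cocycle $\alpha$ on $H/N$, and a monoidal functor $\Vect^{\omega|_H}_H \to \Vect^\alpha_{H/N}$ covering the quotient map.
\end{Theorem}

In 4D the twist is a 4-cocycle $\pi$, and the defects form the braided fusion 2-category $\ZZ_1(\TVect^\pi_G)$ computed in \cite{KTZ}. Wen studied some of its étale algebras for trivial $\pi$ \cite{Wen24}, and the general classification is due to Xu \cite[Section 5]{Xu24}. Our purpose is to give a simpler proof of Xu's theorem and its corollary. We prove the theorem as a bijection.

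\renewcommand{\thistheoremname}{Theorem \ref{thm:Main}}
\begin{generic*}
Equivalence classes of connected étale algebras in $\ZZ_1(\TVect^\pi_G)$ correspond bijectively to the following data, taken up to equivalence and simultaneous conjugation by $G$:
\begin{enumerate}
\item A subgroup $H \leq G$,
\item A normal subgroup $N \trianglelefteq H$, with quotient map $q: H \to H/N$,
\item An action $\gamma$ of $H$ on a braided fusion category $\cA$,
\item A morphism of 4-groups $\Gamma: H/N \to \BrPic(\Mod(\cA))$,
\item A homotopy $\phi$ filling the square below, where $\iota$ is the inclusion of scalars:
\end{enumerate}
\begin{equation} \label{eq:Square}
\begin{tikzcd}[column sep=large]
H \arrow[d,"{(q,\pi|_H)}"'] \arrow[r,"\gamma"] & \Aut_{br}(\cA) \arrow[d,"\mathbf{Z}"] \\
H/N \times \mathrm{B}^3 \Bbbk^\times \arrow[r,"{(\Gamma,-\iota)}"'] \arrow[ur,Rightarrow,"\phi",shorten >=3ex,shorten <=3ex] & \BrPic(\Mod(\cA)).
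\end{tikzcd}
\end{equation}
On the fibers of its vertical arrows, the square induces a morphism $\theta: N \rtimes^\pi \mathrm{B}^2 \Bbbk^\times \to \Pic(\cA)$ over $\gamma$. The algebra attached to the data is $\Fun_H\bigl(G,\bigoplus_{n \in N} \theta(n)\bigr)$.
\end{generic*}

\renewcommand{\thistheoremname}{Corollary \ref{cor:Lagrangian}}
\begin{generic*}
This algebra is Lagrangian exactly when $N = H$ and $\cA$ is non-degenerate.
\end{generic*}

The proof in \cite{Xu24} first classifies braided fusion categories over $\mathbf{Rep}(G)$, then de-equivariantizes, and then adapts the obstruction theory of \cite{ENO10} to the twist. It identifies $\Gamma$ by computing local modules, using crossed Drinfeld centers and equivariantization of fusion 2-categories.

We take modules in $\TVect^\pi_G$ itself, rather than local modules in its center. An étale algebra is then the same as a monoidal 2-functor $u$ from $\TVect^\pi_G$ to a 2-category $\fD$ generated by the image of $u$ (Section \ref{sec:Centers}). If the unit of $\fD$ is simple, then $\fD$ is an extension of $\Mod(\cA)$ graded by a quotient group. This extension is $\Gamma$, and the 2-functor $u$ is the pair $(\gamma,\phi)$ (Section \ref{sec:Fusion}). In general, $u$ is induced from the stabilizer $H$ of a simple summand of the unit (Section \ref{sec:Multifusion}). Local modules enter only in the corollary (Section \ref{sec:Lagrangian}). No result of \cite{Xu24} is used, and we do not revisit the application to bosonic fusion 2-categories given there.

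This strategy categorifies the proof of Theorem \ref{thm:LZ} in \cite{LZ26}; Zheng's formulation is already mentioned as an inspiration in \cite{Xu24}. The individual steps have precedents as well. Proposition \ref{prop:Monadic} is a higher version of a theorem of Bruguières and Natale \cite{BN11}. For untwisted $G$-crossed braided categories, a correspondence of this kind was proved with strict models by Jones, Penneys and Reutter \cite{JPR}, building on \cite{Cui}. Proposition \ref{prop:Local} is a higher version of a theorem of Schauenburg \cite{Sch01}. Stockall \cite{Sto25} treats condensation, centers and $E_k$-modules by monadicity in great generality, and we claim no priority for these two formal propositions. The passage from gradings to Brauer-Picard groups comes from \cite{ENO10,Dec24}. Squares similar to \eqref{eq:Square} classify fusion 2-categories in \cite{DHJ}.

\section{Preliminaries} \label{sec:Preliminaries}

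Throughout, $\Bbbk$ is an algebraically closed field of characteristic zero, $G$ is a finite group, and $\pi$ is a $\Bbbk^\times$-valued 4-cocycle on $G$. As in \cite{DHJ}, we use the homotopy coherent language of \cite{HA}. Thus ``braided'' means $E_2$, and the Drinfeld center consists of the endomorphisms of the regular bimodule. We take the usual translation into explicit coherence diagrams for granted; see \cite{Ste26} for braidings and \cite[Lemma 2.2.1]{Dec25} for centers.

\medskip
\noindent\textit{Linear 2-Categories.} It is convenient to have all colimits and to impose finiteness afterwards. Let $\cV$ be the $(2,1)$-category of small, additive, idempotent complete $\Bbbk$-linear categories. It is presentably symmetric monoidal. Let $\cP$ be the $\infty$-category of presentable $\cV$-modules, with tensor product $\boxtimes$ and unit $\cV$. Its morphisms are the functors preserving colimits and the $\cV$-action. An object of $\cP$ has hom categories $\Hom(x,y) \in \cV$, so we call it a 2-category. Algebras in $\cP$ and their morphisms are called \textbf{monoidal 2-categories} and \textbf{monoidal 2-functors}. We write $I$ for the monoidal unit, juxtaposition for the monoidal product, and $\circ$ for composition.

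The group $\mathrm{B}^3\Bbbk^\times$ sits among the invertible objects of $\cP$ as the component of $\cV$. So $\pi$ is a monoidal functor $G \to \cP$, and
\[ \fR_G := \bigoplus_{g \in G} \pi(g) \]
is a monoidal 2-category, freely generated over $\cV$ by invertible objects $\delta_g$. Its objects are $G$-graded categories, and the finite semisimple ones form $\TVect^\pi_G$. For $H \leq G$, we define $\fR_H$ using $\pi|_H$.

For a monoidal 2-category $\fR$, let $\Bimod(\fR)$ be the monoidal $\infty$-category of $\fR$-bimodules in $\cP$. The endomorphisms of its unit form the braided 2-category $\ZZ(\fR)$. Inside $\ZZ(\fR_G)$, the objects whose underlying graded category is finite semisimple form $\ZZ_1(\TVect^\pi_G)$.

\medskip
\noindent\textit{Algebras.} An algebra $B$ in a fusion 2-category is \textbf{rigid} if the right adjoint $m^*$ of its multiplication is a bimodule map, meaning that its two canonical lax module structures are invertible. Separable algebras are rigid by definition, and the converse holds by \cite[Corollary 5.1.2]{Dec25}. So an \textbf{étale} algebra is a rigid braided algebra. It is \textbf{connected} if its unit is a simple object of $\Hom(I,B)$.

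\medskip
\noindent\textit{Modules.} We write $\Mod_\fX(T)$ for the $T$-modules in $\fX$. We use the following general facts from \cite{HA}.
\begin{enumerate}[label=(\Alph*)]
\item A braided algebra is an algebra in algebras. An algebra in $R$-bimodules is an algebra under $R$. An algebra for Day convolution is a lax monoidal functor. (See 5.1.2.2; 3.4.1.7 with 4.4.1.28; and 2.2.6.9.)
\item Let $\ZZ$ be presentably monoidal. Then $T \mapsto (\Mod_\ZZ(T),T)$ is a fully faithful functor from algebras in $\ZZ$ to presentable $\ZZ$-modules with a chosen object. Its right adjoint takes the endomorphism algebra of the chosen object. For a presentable $\ZZ$-module $\fX$ one has $\Mod_\ZZ(T) \boxtimes_\ZZ \fX \simeq \Mod_\fX(T)$. The construction respects tensor products of pairs $(\ZZ,T)$, so it is monoidal if $\ZZ$ is braided and symmetric monoidal if $\ZZ$ is symmetric. (See 4.8.5.11, 4.8.4.6 and 4.8.5.16.)
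\item A right adjoint between presentable $\infty$-categories which is conservative and preserves colimits is monadic. (This is a case of the Barr-Beck theorem, 4.7.3.5.)
\end{enumerate}
As usual, (B) also applies to $\ZZ = \cP$ after enlarging the universe.

\medskip
\noindent\textit{Picard Groups.} Let $\cA$ be a braided fusion category, and let $\fA := \Mod_\cV(\cA)$ be the monoidal 2-category of all its module categories. It is the free $\cV$-linear cocompletion of the fusion 2-category $\Mod(\cA)$ of finite semisimple ones. The following lemma, a variant of an observation of Tillmann \cite{Til98}, shows that both have the same group $\Pic(\cA)$ of invertible objects.

\begin{Lemma} \label{lem:Finite}
Every invertible object $\cM$ of $\fA$ is a finite semisimple category.
\end{Lemma}

\begin{proof}
The functor $\Hom(\cM,-) \simeq \Hom(\cA,\cM^{-1} \boxtimes_\cA -)$ preserves colimits and the $\cV$-action. Hence composition $\cM \boxtimes_\cA \Hom(\cM,\cA) \to \Hom(\cM,\cM)$ is an equivalence. So $\mathrm{id}_\cM$ is a retract of a composite $\cM \xrightarrow{f} \cA^{\oplus k} \xrightarrow{g} \cM$, say with inclusion $i$ and retraction $r$. Thus $f$ is faithful, and every object of $\cM$ is a summand of a multiple of one fixed object $x$. Given $\alpha \in \mathrm{End}(x)$, semisimplicity of $\cA$ provides $\beta$ with $f(\alpha)\beta f(\alpha) = f(\alpha)$. By naturality, $\alpha' := r\,g(\beta)\,i$ satisfies $\alpha\alpha'\alpha = \alpha$. So the finite dimensional algebra $\mathrm{End}(x)$ is von Neumann regular, hence semisimple.
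\end{proof}

By (B) for $\ZZ = \cV$, we have $\Aut_{br}(\cA) \simeq \Aut_\otimes(\fA)$. Let $\BrPic(\fA)$ be the group of invertible objects of $\Bimod(\fA)$. The morphism $\mathbf{Z}: \Aut_{br}(\cA) \to \BrPic(\fA)$ sends $f$ to the bimodule $\fA_f$, which is $\fA$ with its right action twisted by $f$. The bottom arrow of \eqref{eq:Square} is $(x,\lambda) \mapsto \Gamma(x) \boxtimes \lambda^{-1}$.

Since $q$ is surjective, only bimodules equivalent to some $\fA_f$ occur in \eqref{eq:Square}. As a left module map, an equivalence $\fA_f \simeq \fA_{f'}$ is multiplication by an invertible object. By Lemma \ref{lem:Finite} it is therefore extended, in a unique way, from $\Mod(\cA)$. So these bimodules span the same 4-group in $\BrPic(\fA)$ as in the group $\BrPic(\Mod(\cA))$ of \cite{Dec24}, and we may use either in \eqref{eq:Square}.

A \textbf{pointed bimodule} is an $\fA$-bimodule $\fX$ with an object $x$, or equivalently with a morphism $\cV \to \fX$ in $\cP$. The product of $(\fX,x)$ and $(\mathfrak{Y},y)$ is $(\fX \boxtimes_\fA \mathfrak{Y}, x \boxtimes y)$, and the unit is $(\fA,I)$.

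\begin{Lemma} \label{lem:Pointed}
The morphism $f \mapsto (\fA_f,I)$ is an equivalence from $\Aut_{br}(\cA)$ to the group of invertible pointed bimodules. Under this equivalence $\mathbf{Z}$ forgets the point, so its fiber is $\Pic(\cA)$.
\end{Lemma}

\begin{proof}
A right $\fA$-action on the free left module $\fA$ is a monoidal endofunctor of $\fA$. So $f \mapsto (\fA_f,I)$ identifies the monoid of such endofunctors with the monoid of those $(\fX,x)$ for which $a \mapsto ax$ is an equivalence $\fA \to \fX$. If $(\fX,x)$ has an inverse $(\mathfrak{Y},y)$, then $a \mapsto ax$ is indeed an equivalence, with inverse $- \boxtimes y$. Now pass to invertible elements.
\end{proof}

\section{Braided Algebras in Drinfeld Centers} \label{sec:Centers}

Let $\fR$ be a monoidal 2-category. We call a bimodule map $u: \fR \to \fX$ \textbf{monadic} if its right adjoint $u_*$ is conservative and is again a morphism of $\Bimod(\fR)$. The second condition means that $u_*$ preserves colimits and that the projection maps $r\,u_*(x) \to u_*(rx)$ and $u_*(x)\,r \to u_*(xr)$ are equivalences. In particular, the definition applies to monoidal 2-functors out of $\fR$.

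\begin{Proposition} \label{prop:Monadic}
The assignment $B \mapsto (\fR \to \Mod_\fR(B))$ is an equivalence from braided algebras in $\ZZ(\fR)$ to the full subcategory of $\Alg(\cP)_{\fR/}$ on the monadic 2-functors. Its inverse is $u \mapsto u_*(I)$.
\end{Proposition}

\begin{proof}
Put $\ZZ := \ZZ(\fR)$ and consider the functors
\[ \Alg(\ZZ) \xrightarrow{\ \Mod_\ZZ(-)\ } \Mod_\cP(\ZZ)_{\ZZ/} \xrightarrow{\ - \boxtimes_\ZZ \fR\ } \Bimod(\fR)_{\fR/}. \]
The first is monoidal by (B). The second comes from the counit of the adjunction (B) for $\cP$, at the $\cP$-module $\Bimod(\fR)$ pointed by its unit. That adjunction is symmetric monoidal and $\Bimod(\fR)$ is an algebra, so the second functor is monoidal too.

The composite $L$ sends $T$ to the free module functor $\fR \to \Mod_\fR(T)$, which is monadic because $T$ is a bimodule endomorphism of $\fR$. The right adjoint of $L$ sends $u: \fR \to \fX$ to the endomorphism algebra of $u$ in the $\ZZ$-module of bimodule maps $\fR \to \fX$. When $u$ is monadic, this algebra is the monad $u_* \circ u$. Hence the unit of the adjunction is always an equivalence, and by (C) the counit is an equivalence at every monadic $u$.

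So $L$ is monoidal and fully faithful, and its image consists of the monadic maps. Pass to algebras on both sides and apply (A).
\end{proof}

We now take $\fR = \fR_G$ and write $u_g := u(\delta_g)$. These objects are invertible.

\begin{Definition} \label{def:Etale}
A monoidal 2-functor $u: \fR_G \to \fD$ is \textbf{étale} if:
\begin{enumerate}[label=(\alph*)]
\item The functor $\Hom(I,-): \fD \to \cV$ preserves colimits and the $\cV$-action, and the functors $\Hom(u_g,-)$ are jointly conservative;
\item Each category $\Hom(u_g,u_h)$ is finite semisimple, and each 1-morphism $u_g \to u_h$ has a left and a right adjoint.
\end{enumerate}
\end{Definition}

By (b), $\End(I)$ is a braided multifusion category. So $\mathrm{End}(1_I) = \Bbbk^S$ for a finite set $S$, and $G$ acts on $S$ through conjugation by the $u_g$.

\begin{Lemma} \label{lem:Etale}
Under Proposition \ref{prop:Monadic}, étale algebras $\cC$ in $\ZZ_1(\TVect^\pi_G)$ correspond to étale 2-functors $u$, and $\cC_g = \Hom(u_g,I)$. The algebra $\cC$ is connected if and only if $G$ acts transitively on $S$.
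\end{Lemma}

\begin{proof}
The degree $g$ component of $u_*(y)$ is $\Hom(u_g,y) \simeq \Hom(I,u_g^{-1}y)$. The projection maps are always equivalences at the invertible objects $\delta_g$, which generate $\fR_G$. Hence (a) says exactly that $u$ is monadic.

Assume this. The $u_g$ are free modules, so $\Hom(u_g,u_h) \simeq \cC_{h^{-1}g}$, and composition is the multiplication of $\cC$. The first half of (b) therefore says that $\cC$ lies in $\ZZ_1(\TVect^\pi_G)$. In that case rigidity can be tested in $\TVect^\pi_G$, since it asks for two given 2-morphisms to be invertible. Let $[a,-]$ be the right adjoint of the functor $a \circ -$. Then $m^*(z) = \bigoplus_a a \boxtimes [a,z]$, the sum running over the simple objects of $\cC$. So one of the two 2-morphisms has components
\[ [a,z] \circ y \longrightarrow [a,z \circ y]. \]
For fixed $a$, these are all invertible if and only if $a$ has a right adjoint in $\fD$, namely $[a,1]$. This is the usual description of an adjoint as an absolute Kan lift. The other 2-morphism accounts for left adjoints in the same way. So the second half of (b) is rigidity.

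Finally, by adjunction the unit of $\cC$ corresponds to the identity of the bimodule map $u$. An endomorphism of this identity is an element $t \in \mathrm{End}(1_I)$ with $u_g\,t = t\,u_g$ for all $g$. So the unit of $\cC$ has endomorphism algebra $(\Bbbk^S)^G$.
\end{proof}

\section{Twisted Crossed Braided Fusion Categories} \label{sec:Fusion}

Fix $H \leq G$. In this section we classify the étale algebras $\cF$ in $\ZZ_1(\TVect^{\pi|_H}_H)$ whose identity component is a given braided \textit{fusion} category $\cA$. These are the $\pi$-twisted $H$-crossed braided extensions of $\cA$. By Lemma \ref{lem:Etale}, they correspond to étale 2-functors $u: \fR_H \to \fD$ with $\End(I) \simeq \cA$.

\begin{Definition}
Let $N \trianglelefteq H$. An $H/N$-\textbf{graded pair} consists of a graded monoidal 2-category $\fD = \bigoplus_{x \in H/N} \fD_x$ with a monoidal equivalence $\fD_e \simeq \fA$, and a monoidal 2-functor $u: \fR_H \to \fD$ with $u_h \in \fD_{q(h)}$ for all $h$.
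\end{Definition}

\begin{Lemma} \label{lem:Graded}
The étale 2-functors $u: \fR_H \to \fD$ with $\End(I) \simeq \cA$ are exactly the graded pairs. The grading is determined by $u$, and $N$ is the support of $\cF$.
\end{Lemma}

\begin{proof}
Let $u$ be étale with $\End(I) \simeq \cA$. If $a: u_g \to u_h$ is non-zero, with right adjoint $a^*$, then the counit $a \circ a^* \to 1$ is non-zero. Since $\End(u_h) \simeq \cA$ is fusion,
\begin{equation} \label{eq:Split}
1_{u_h} \text{ is a direct summand of } a \circ a^*.
\end{equation}
In particular $a^* \neq 0$, and $b \circ a \neq 0$ for every non-zero $b$ out of $u_h$. So $\Hom(u_g,u_h) \neq 0$ is an equivalence relation on $H$. It is invariant under left and right translation, so it is congruence modulo a normal subgroup $N$, which is the support of $\cF$. Therefore $\fD = \Mod_{\fR_H}(\cF)$ splits along the cosets of $N$. The summand $\fD_x$ is generated by the $u_h$ with $q(h) = x$, so the splitting is a grading.

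We claim that $\Hom(I,-)$ is conservative on $\fD_e$. Suppose that it sends $f: y \to y'$ to an equivalence. For $n \in N$, choose a non-zero $a: I \to u_n$. By \eqref{eq:Split}, every object of $\Hom(u_n,y)$ is a summand of some $z \circ a^*$ with $z \in \Hom(I,y)$, and likewise for $y'$. Moreover
\[ \mathrm{Hom}(z \circ a^*, z' \circ a^*) \cong \mathrm{Hom}(z, z' \circ a^* \circ a), \]
and the right side is computed in $\Hom(I,y)$. So $\Hom(u_n,f)$ is fully faithful and surjective up to summands, hence an equivalence. By (a), $f$ is an equivalence. This proves the claim, so $\cV \to \fD_e$ is monadic. Proposition \ref{prop:Monadic} for $\fR = \cV$ now gives $\fD_e \simeq \fA$.

Conversely, take a graded pair. Then $\Hom(I,-)$ is the projection to $\fA$ followed by the forgetful functor, and $\fD_{q(h)} = u_h \fA$. This gives (a), and shows that $\fD_x$ is generated by the $u_h$ it contains. The category $\Hom(I,u_h)$ vanishes for $h \notin N$. For $h \in N$ it is the invertible module category $u_h$, which is non-zero, and finite semisimple by Lemma \ref{lem:Finite}. Module functors between finite semisimple $\cA$-module categories have both adjoints. Translating by the $u_g$ gives (b).
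\end{proof}

\begin{Proposition} \label{prop:Square}
The space of $H/N$-graded pairs is equivalent to the space of triples $(\gamma,\Gamma,\phi)$ as in \eqref{eq:Square}. The algebra attached to a triple is $\cF = \bigoplus_{n \in N} \theta(n)$.
\end{Proposition}

\begin{proof}
By (A), a graded monoidal 2-category with $\fD_e \simeq \fA$ is a unit-preserving lax monoidal functor
\[ \Gamma: H/N \to \Bimod(\fA), \qquad \Gamma(x) = \fD_x. \]
In a graded pair, $\fD_{q(h)} = u_h\fA$ is free of rank one over $\fA$. The multiplication $\fD_{q(h)} \boxtimes_\fA \fD_y \to \fD_{q(h)y}$ is thus left multiplication by $u_h$, which is an equivalence. So we may restrict to strong monoidal $\Gamma$, that is, to morphisms $H/N \to \BrPic(\fA)$.

Fix such a $\Gamma$. A graded monoidal 2-functor $u: \bigoplus_h \pi(h) \to \bigoplus_x \Gamma(x)$ is a monoidal transformation $\pi(h) \to \Gamma(q(h))$ between lax monoidal functors $H \to \cP$. After multiplying by $\pi(h)^{-1}$, it becomes a monoidal transformation
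\[ \cV \longrightarrow \Lambda(h) := \Gamma(q(h)) \boxtimes \pi(h)^{-1}. \]
In other words, $u$ is a lift of the monoidal functor $\Lambda = (\Gamma,-\iota) \circ (q,\pi|_H)$ to pointed bimodules. Since $H$ is a group, any lift takes invertible values. By Lemma \ref{lem:Pointed}, it is therefore a morphism $\gamma: H \to \Aut_{br}(\cA)$ with a homotopy $\phi: \Lambda \simeq \mathbf{Z} \circ \gamma$. Each step is an equivalence between spaces of choices, which proves the first assertion.

A point of the fiber $N \rtimes^\pi \mathrm{B}^2\Bbbk^\times$ of $(q,\pi|_H)$ is an element $n \in N$ with a trivialization $\cV \simeq \pi(n)$, that is, an invertible object $d \in \fR_N$ of degree $n$. This trivialization identifies $\Lambda(n)$ with $\fA$, and the chosen point of $\Lambda(n)$ with $u(d)$. So $\theta$ is the restriction of $u$, and $\theta(n) := \theta(\delta_n)$ is the module category $u_n$. Its underlying category is $\Hom(I,u_n) \simeq \cF_{n^{-1}}$. Summing over $N$ gives the formula.
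\end{proof}

\begin{Remark}
With our conventions, $\theta(n)$ has degree $n^{-1}$. Taking adjoints identifies $\cF_n$ with $\theta(n)^{op}$ compatibly with products, so the multiplication of $\cF$ is induced by $\theta$. Passing to opposite categories, which reverses the direction in which the pentagonator is read, puts $\theta(n)$ in degree $n$.
\end{Remark}

\begin{Example}
For $\cA = \Vect$, the morphism $\Gamma$ is a 4-cocycle on $H/N$, and $\phi$ is a monoidal 2-functor $\TVect^{\pi|_H}_H \to \TVect^\Gamma_{H/N}$ covering $q$. This is the literal analogue of Theorem \ref{thm:LZ}.
\end{Example}

\section{Twisted Crossed Braided Multifusion Categories} \label{sec:Multifusion}

The general case reduces to the previous one by the argument of Mackey's imprimitivity theorem. Let $H \leq G$, and let $T \ni e$ be a set of representatives of $G/H$. Given a monoidal 2-functor $v: \fR_H \to \fE$, the right $\fE$-module $\fR_G \boxtimes_{\fR_H} \fE$ is free on the $\delta_a$ with $a \in T$. The left action of $\fR_G$ defines
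\[ \Ind v: \fR_G \longrightarrow \End_\fE(\fR_G \boxtimes_{\fR_H} \fE) \simeq \Mat_T(\fE). \]
The $(a,b)$ entry of $(\Ind v)_g$ is $v_{a^{-1}gb}$ if $a^{-1}gb \in H$, and zero otherwise.

Hom categories and adjoints in $\Mat_T(\fE)$ are computed entrywise, and each $v_h$ occurs in each position $(a,b)$, namely for $g = ahb^{-1}$. So $\Ind v$ is étale if and only if $v$ is. If $\cC$ and $\cF$ are their algebras, then
\[ \cC_g = \Hom((\Ind v)_g,I) = \bigoplus_{a \in T,\ a^{-1}ga \in H} \cF_{a^{-1}ga}. \]
Multiplication is entrywise, and $G$ permutes the entries by translation on $G/H$. This is the induced algebra $\cC = \Fun_H(G,\cF)$.

\begin{Lemma} \label{lem:Induction}
Induction is a bijection between the equivalence classes of:
\begin{enumerate}
\item Étale 2-functors $v: \fR_H \to \fE$ for which $\End(I)$ is fusion;
\item Étale 2-functors $u: \fR_G \to \fD$ for which $G$ acts transitively on $S$, together with a point $s \in S$ with stabilizer $H$.
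\end{enumerate}
\end{Lemma}

\begin{proof}
For $\Ind v$ we have $S = G/H$, and we take $s$ to be the trivial coset.

Conversely, let $(u,s)$ be given. The idempotents of $\mathrm{End}(1_I) = \Bbbk^S$ split $I$ into orthogonal idempotent objects $p_t$. Thus $\fD = \bigoplus_{t,t'} p_t \fD p_{t'}$ and $u_g p_t \simeq p_{gt} u_g$. Put $p := p_s$ and $\fE := p\fD p$, which is a monoidal 2-category with unit $p$. By transitivity, the $(\fR_G,\fE)$-bimodule $\fD p$ decomposes as
\[ \fD p = \bigoplus_{a \in T} p_{as} \fD p = \bigoplus_{a \in T} u_a \fE. \]
The summand $\fE$ is stable under $\fR_H$, which defines $v: \fR_H \to \End_\fE(\fE) = \fE$. The bimodule map $\fR_G \boxtimes_{\fR_H} \fE \to \fD p$ sends the basis $\delta_a$ to the basis $u_a p$, so it is an equivalence. Left multiplication $\fD \to \End_\fE(\fD p)$ is also an equivalence, since on the block $p_{as} \fD p_{bs}$ it is $d \mapsto u_a^{-1} d\, u_b \in \fE$. Hence $u \simeq \Ind v$, compatibly with the chosen points. In particular $v$ is étale, and $\End(p)$ is fusion.

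Applied to $\Ind v$, this construction returns the $(e,e)$ entry, which is $v$.
\end{proof}

Conjugation by $\delta_g$ is a monoidal equivalence $\fR_H \simeq \fR_{gHg^{-1}}$. Transport along it is what we mean by conjugating a graded pair, or a square \eqref{eq:Square}, by $g$.

\begin{Theorem} \label{thm:Main}
The assignment
\[ (H,N,\cA,\gamma,\Gamma,\phi) \longmapsto \Fun_H\Bigl(G,\bigoplus_{n \in N} \theta(n)\Bigr) \]
is a bijection from data as in \eqref{eq:Square}, up to equivalence and conjugation by $G$, to equivalence classes of connected étale algebras in $\ZZ_1(\TVect^\pi_G)$.
\end{Theorem}

\begin{proof}
By Lemmas \ref{lem:Etale} and \ref{lem:Induction}, a connected étale algebra with a point $s \in S$ amounts to a subgroup $H$ and an étale 2-functor $v$ out of $\fR_H$ for which $\cA := \End(I)$ is fusion. By Lemma \ref{lem:Graded} and Proposition \ref{prop:Square}, such a $v$ amounts to $(N,\cA,\gamma,\Gamma,\phi)$, and the algebra is the one displayed.

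It remains to forget $s$. Any other point has the form $gs$. Conjugation by $u_g$ identifies $p_s \fD p_s$ with $p_{gs} \fD p_{gs}$, compatibly with conjugation by $\delta_g$. So replacing $s$ by $gs$ conjugates the data by $g$.
\end{proof}

\section{Application to Lagrangian Algebras} \label{sec:Lagrangian}

Let $B$ be a braided algebra in a braided 2-category $\ZZ$, and put $\ZZ[\epsilon] := \ZZ \oplus \epsilon\ZZ$ with $\epsilon^2 = 0$. A \textbf{local $B$-module}, or $E_2$-module, is an object $M$ with a braided algebra structure on $B \oplus \epsilon M$ extending that of $B$. This consists of a bimodule structure and two commutativity cells. One cell expresses the left action through the right action, and the composite of the two is the holonomy of \cite{DX24}. A local module over $I$ is just an object.

The local modules over an étale algebra in a braided fusion 2-category form a finite semisimple 2-category \cite[Theorem 2.3.4]{DX24}. A connected étale algebra is \textbf{Lagrangian} if this 2-category is $\TVect$. We use the known case of the trivial group: a braided fusion category is a Lagrangian algebra in $\TVect$ if and only if it is non-degenerate \cite[Example 3.3.2]{DX24}.

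\begin{Proposition} \label{prop:Local}
Let $u: \fR \to \fD$ be a monadic monoidal 2-functor, and let $B = u_*(I)$. Then $u_*$ induces an equivalence $\ZZ(\fD) \simeq \Mod^{loc}_{\ZZ(\fR)}(B)$ of underlying $(2,1)$-categories.
\end{Proposition}

\begin{proof}
A monoidal 2-functor $w$ out of $\fD$ is monadic if and only if $w \circ u$ is. Indeed, $u_*$ is conservative and preserves colimits, so $w_*$ has these properties if and only if $u_* \circ w_*$ does. The projection maps of $w \circ u$ at $r$ are the images under $u_*$ of those of $w$ at $u(r)$, and the objects $u(r)$ generate $\fD$ under colimits.

By Proposition \ref{prop:Monadic}, applied to $\fD$ and to $\fR$, the functor $u_*$ therefore identifies braided algebras in $\ZZ(\fD)$ with braided algebras under $B$ in $\ZZ(\fR)$. This argument only uses that $\cV$ is presentably symmetric monoidal. So it also applies over $\cV[\epsilon]$, to $\fR[\epsilon] \to \fD[\epsilon]$, where the centers are $\ZZ(\fR)[\epsilon]$ and $\ZZ(\fD)[\epsilon]$. Since $u_*$ is conservative, the algebras with constant term $I$ correspond to those with constant term $B$. These are the objects of $\ZZ(\fD)$ and the local $B$-modules, respectively.
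\end{proof}

\begin{Corollary} \label{cor:Lagrangian}
The algebra attached to $(H,N,\cA,\gamma,\Gamma,\phi)$ is Lagrangian exactly when $N = H$ and $\cA$ is non-degenerate. So Lagrangian algebras are classified, up to equivalence and conjugation, by a subgroup $H$, an action $\gamma$ of $H$ on a non-degenerate braided fusion category $\cA$, and a homotopy $\phi: -\iota \circ \pi|_H \simeq \mathbf{Z} \circ \gamma$.
\end{Corollary}

\begin{proof}
A finite semisimple 2-category is $\TVect$ if and only if it has a single indecomposable object, which in turn has a single indecomposable endomorphism. This condition depends only on the underlying $(2,1)$-category, because sums of 1-morphisms are determined by biproducts of objects.

Let $(\fE,v)$ be the graded pair given by the data. By Proposition \ref{prop:Local} and Morita invariance of the center, the local modules in $\ZZ(\fR_G)$ form $\ZZ(\Mat_T(\fE)) \simeq \ZZ(\fE)$, where $y \in \ZZ(\fE)$ corresponds to the scalar matrix $y$. Those in $\ZZ_1(\TVect^\pi_G)$ correspond to the objects $y$ for which every $\Hom(v_h,y)$ is finite semisimple. The unit is such an object, and it is indecomposable.

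Suppose that $N \neq H$. A representation $W$ of $H/N$ gives an endomorphism $W \otimes 1_I$ of the unit of $\ZZ(\fE)$, whose structure 2-morphism on $\fE_x$ is the action of $x$. Since $\mathrm{End}(1_I) = \Bbbk$ and every $\fE_x$ is non-zero, this embeds $\mathbf{Rep}(H/N)$ fully faithfully. So the unit has more than one indecomposable endomorphism, and the algebra is not Lagrangian.

Suppose that $N = H$. Then $\fE = \fA$ and $\Hom(v_h,y) \simeq \theta(h)^{-1} \boxtimes_\cA y$, so the condition on $y$ says that it is finite semisimple. By Proposition \ref{prop:Local} for $\cV \to \fA$, these objects are the local $\cA$-modules in $\TVect$. They form $\TVect$ if and only if $\cA$ is non-degenerate.
\end{proof}

\end{document}
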